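# Equilibrium Can Require Exact Synchronization in Stochastic Games with Private Observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many algorithms in multi-agent reinforcement learning (MARL) assume that agents share a clock. When the state is fully observed, this assumption concerns only the algorithm: stationary equilibria exist, and in weakly acyclic games they can be learned without synchronization. In this paper, we show that under private observations, synchronization can be necessary for equilibrium to *exist*. We study finite games in which signals are i.i.d. over time and costs depend on the last few stages of play. If clocks agree exactly, every such game has approximate equilibria in finite-window policies. For almost every joint law of two players' signals and every sufficiently small $p>0$, we construct a game with no approximate equilibrium in steady state when one clock is a single stage late with probability $p$. The same game has no approximate equilibrium in time-invariant policies, with any amount of memory, so no learning algorithm can converge to one. We also show that one commonly observed random bit per stage can replace the clock. Our construction uses the players' forecasts of one another to implement an infinite-dimensional map with no approximate fixed point.

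## 1. Introduction

A decentralized system has no natural timekeeper. Agents begin operating at different moments, and a message that is meant to align their schedules may arrive late. A basic question in MARL is therefore how much agreement about time the agents need in order to reach equilibrium.

For fully observed stochastic games, there is good reason to think that they need none. Stationary equilibria exist [4], and a stationary policy makes no reference to a clock. Regret testing algorithms [1, 5, 7, 26] synchronize the agents' policy updates, but Yongacoglu, Arslan, and Yüksel [25] showed that in weakly acyclic games this requirement can be removed by using inertia and constant learning rates.

It is natural to seek a similar theory for agents with private, noisy observations. The single-agent tools are available: under filter stability, policies that use a finite window of observations are nearly optimal and can be found by Q-learning [12]. One might expect that, in a game which forgets its past quickly, time-invariant finite-window policies contain an approximate equilibrium, and that unsynchronized learners can find it.

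This paper shows that the first of these expectations is false, even for games that forget their past after two stages. The failure is caused by a lack of synchronization, and it persists when the clocks are nearly perfect. We now describe three forms of the result.

*Clocks that may differ by one stage.* With a shared clock, players can cut time into long blocks and play an equilibrium of a finite game in each block. One might expect an error of one stage to matter little once the blocks are long. We construct games in which, if one clock may be one stage late, every joint policy leaves some player a fixed gain per stage from deviating.

*Time-invariant policies.* In the same games, no time-invariant joint policy is an approximate equilibrium. This includes sliding-window policies of any length and controllers with internal state in their stationary regime. Thus the existence theorem of [4] has no analogue under private observations, even an approximate one. No training procedure, centralized or not, can return an approximate equilibrium in this class.

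*Games with a first stage.* If play has a beginning and recall is perfect, our games do have equilibria. We show that in every approximate equilibrium, the actions of one player depend forever on the first signal that she receives.

**Contributions:** We prove that approximate equilibria of a finite stochastic game can exist under exact synchronization and fail to exist under an arbitrarily small probability of a one-stage clock error (Theorem 1). Such games exist for almost every signal law. We derive non-existence of time-invariant approximate equilibria and, in games with a first stage, of approximate equilibria with fading memory (Corollaries 1 and 2). Conversely, we prove existence for any number of players when clocks agree, when the signals have a common part, or when they are independent (Theorem 2).

As is usual in partially observed stochastic games, policies here map observations to actions. Cost realizations may be used to train a policy, but they are not inputs to it. Our negative results do not cover policies that take costs or the actions of other players as inputs.

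**Notation:** We write $y_{s:t}=(y_s,\dots,y_t)$ and $x_+=\max\{x,0\}$. We use $\|\cdot\|_q$ for $L^q$ and $\ell^q$ norms, and $d_{TV}(P,P')=\sup_E|P(E)-P'(E)|$.

**Terminology:** The players other than $i$ are denoted by $-i$. A game has *no approximate equilibrium* if it has no $\epsilon$-equilibrium for some $\epsilon>0$.

### 1.1 Organization

Section 2 gives the model and Section 3 discusses related work. The results are stated in Section 4. The proof of Theorem 1 is outlined in Section 5 and given in Section 6. Theorem 2 is proved in Section 7. Section 8 contains an example, and Section 9 concludes. Appendix A lists the notation.

## 2. Model

A game is specified by
$$
\mathcal G=\big(\mathcal N,\ \{\mathbb Y^i,\mathbb A^i,c^i: i\in\mathcal N\},\ \mu,\ H\big).
$$
The set of players is $\mathcal N=\{1,\dots,N\}$. Player $i$ has a finite set of signals $\mathbb Y^i$ and a finite set of actions $\mathbb A^i$. The joint signals $\mathbf y_t=(y^i_t)_{i\in\mathcal N}$, $t\in\mathbb Z$, are i.i.d. with law $\mu$. At stage $t$, player $i$ sees $y^i_t$, selects $a^i_t$, and incurs the cost
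$$
c^i_t=c^i(\mathbf y_{t-H:t},\mathbf a_{t-H:t}).
$$
We call $H$ the *memory* of the game. This is a partially observed stochastic game with the finite state $(\mathbf y_{t-H:t},\mathbf a_{t-H:t-1})$.

**Assumption 1 (Private observations and local clocks).** At stage $t$, player $i$'s clock reads $t-\theta^i$. The integer offsets $(\theta^i)_{i\in\mathcal N}$ have a finitely supported joint law, are independent of the signals, and are not observed. Player $i$ observes only her own clock, signals, and actions.

The clocks are *synchronized* if all offsets are zero. With two players, we take $\theta^1=0$ and $\theta^2=\theta$, and we call the law $\nu$ of $\theta$ the *offset law*. We write $\hat y^i_n=y^i_{n+\theta^i}$ and $\hat a^i_n=a^i_{n+\theta^i}$ for the signal and action of player $i$ at clock time $n$.

**Definition 1.** A *policy* for player $i$ is a stochastic kernel $\pi^i$ from signal sequences $\hat y^i\in(\mathbb Y^i)^{\mathbb Z}$ to action sequences $\hat a^i\in(\mathbb A^i)^{\mathbb Z}$ such that, for every $n$, the law of $(\hat a^i_m)_{m\le n}$ depends only on $(\hat y^i_m)_{m\le n}$.

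Given the signals and offsets, the players draw their action sequences independently. Policies may depend on the clock and may use unlimited memory and private randomness.

**Definition 2.** A policy is *time-invariant* if it commutes with the shift of the time index. It has *window $m$* if it can be written as $\hat a^i_n=g_n(\hat y^i_{n-m:n},\xi^i_{n-m:n})$, where the $\xi^i_n$ are private i.i.d. uniform random variables.

For example, a periodic rule with a private, uniformly random phase is time-invariant. For a joint policy $\boldsymbol\pi$, put $J^i_T(\boldsymbol\pi)=\frac1T\sum_{t=0}^{T-1}E[c^i_t]$ and
$$
\mathrm{Reg}^i(\boldsymbol\pi)=\sup_{\tilde\pi^i}\ \limsup_{T\to\infty}\big[J^i_T(\boldsymbol\pi)-J^i_T(\tilde\pi^i,\boldsymbol\pi^{-i})\big].
$$

**Definition 3.** A joint policy $\boldsymbol\pi$ is an *$\epsilon$-equilibrium* if $\mathrm{Reg}^i(\boldsymbol\pi)\le\epsilon$ for all $i\in\mathcal N$.

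Indexing time by $\mathbb Z$ describes play in steady state. For finite-window policies, the long-run costs are the same as when play starts at a finite time. General policies with a first stage are treated in Corollary 2, and discounted costs are treated at the end of Section 6.4.

### 2.1 Correlation of Signals

Let $N=2$. Conditional expectation maps mean-zero functions of $y^2_0$ to mean-zero functions of $y^1_0$. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of this operator, padded with zeros. The number $\sigma_1$ is the maximal correlation of the signals. When $\sigma_1>0$, there are functions $u^i:\mathbb Y^i\to\mathbb R$ with mean zero and variance one such that
$$
E[u^{-i}(y^{-i}_0)\mid y^i_0]=\sigma_1u^i(y^i_0),\qquad i=1,2.\tag{2.1}
$$

For any $N$, the signals have a *common part* if some non-constant binary random variable is almost surely a function of $y^i_0$ for every $i$ [6]. For two players, this holds exactly when $\sigma_1=1$ [24]. The signals are independent exactly when $\sigma_1=0$.

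## 3. Related Work

### 3.1 Synchronization in Decentralized Learning

Regret testing was introduced in [5], developed in [7], and brought to stochastic games in [1, 26]. In these algorithms, players hold their policies fixed over common exploration phases. The closest work to ours in motivation is [25], where each player selects her own phases. All of these papers work in models where equilibria exist and can be played without a clock. We ask when this premise holds.

### 3.2 Finite-Window Policies

Kara and Yüksel [12] proved near optimality of finite-window policies for a single agent under filter stability. For several agents with private observations, [13, 27] study *subjective* equilibria, in which each player optimizes a possibly misspecified model. Results on objective equilibria include [16] for episodic games, [11] for potential games with decoupled dynamics, and [19] for finite-memory truncations of infinite-horizon games.

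Corollary 1 places a limit on this line of work. In our games the hidden state forgets its initial value in finitely many stages, and a best response to a finite-window policy needs a window only one stage longer. Nevertheless, increasing the window never produces an approximate equilibrium in time-invariant policies.

### 3.3 Non-Existence and Timing Frictions

Levy [14] gave discounted stochastic games with a continuum of states and no stationary equilibrium. Simon [20] and Hellman [9] gave Bayesian games with uncountably many types and no measurable equilibrium. The closest non-existence results are those of Simon and Tomkowicz [21, 22], who rule out measurable ex ante approximate equilibria by building the information structure from a non-amenable semigroup. Our games are specified by finitely many numbers, their signals are i.i.d., and a shared clock restores existence.

Halpern and Moses [8] showed that temporal imprecision prevents common knowledge. Rubinstein [18] and Morris [17] showed that small frictions in communication or timing can eliminate an efficient equilibrium. In those examples other equilibria survive. In ours, none does.

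Our proof borrows two ideas. Lemma 5 adapts the construction of Lin and Sternfeld [15] of maps without approximate fixed points, and it resembles the path construction of [10]. The use of players as gates in a circuit is due to [3], and quadratic imitation costs are used to encode fixed point problems in [2]. As in [23], our players forecast the forecasts of others. The main new step, in Lemmas 2–4, is to show that such forecasts can carry out nonlinear computations on infinite sequences despite noisy signals and uncertain clocks.

## 4. Equilibrium Without Synchronization

### 4.1 Assumptions

The following assumptions concern two-player games.

#### 4.1.1 Assumption on the signal law

**Assumption 2.** We have $1>\sigma_1>\sigma_2$, and $E[u^i(y^i_0)^3]\ne0$ for $i=1,2$.

Under Assumption 2, we define $\kappa:=\max\{\sigma_1,\ \sigma_2/\sigma_1\}\in(0,1)$.

#### 4.1.2 Assumption on the offset law

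Let $\Theta$ be the support of $\nu$, and let $\hat\nu(\omega)=\sum_e\nu(e)\exp(\mathrm ie\omega)$.

**Assumption 3.** We have $\{0,1\}\subseteq\Theta$, distinct subsets of $\Theta$ have distinct probabilities, and $\min_\omega|\hat\nu(\omega)|>\kappa$.

The main case is that of a clock which is one stage late with probability $p$, so that $\nu(0)=1-p$ and $\nu(1)=p$. Here Assumption 3 holds for every $0<p<(1-\kappa)/2$.

**Lemma 1.** *(a) If $|\mathbb Y^1|,|\mathbb Y^2|\ge2$, then Lebesgue-almost every $\mu$ satisfies Assumption 2.*

*(b) For every $D\ge1$ and almost every $\nu$ on $\{0,\dots,D\}$, there is a law $\mu$ on binary signals such that Assumptions 2 and 3 hold.*

*Proof.* (a) Fix marginals $\mu^1,\mu^2$ that are strictly positive and not uniform on two points. This excludes a null set. Let $V^i$ be the space of mean-zero functions in $L^2(\mu^i)$. A law with these marginals has density $1+M$ with respect to $\mu^1\otimes\mu^2$, where $M\in V^1\otimes V^2$, and the $\sigma_l$ are the singular values of $M$.

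The standard Gaussian measure on $V^1\otimes V^2$ is equivalent to Lebesgue measure. Under it, $\sigma_1>\sigma_2$ almost surely, and each $u^i$ is, up to sign, uniform on the unit sphere of $V^i$. The cubic form $u\mapsto E[u^3]$ is non-zero at the centered indicator of a point whose mass is not $1/2$, so its zero set in the sphere is null. Finally, $\sigma_1<1$ when $\mu$ has full support. The claim follows from Fubini's theorem.

(b) The first two conditions of Assumption 3 exclude finitely many hyperplanes. If $\hat\nu$ has a zero, then the polynomial $\sum_e\nu(e)z^e$ shares a root with its reversal, so their resultant vanishes. The resultant is non-zero when $\nu(0)>1/2$ and $\nu(D)>0$, because the roots of the two polynomials then lie on opposite sides of the unit circle. Hence $\min|\hat\nu|>0$ for almost every $\nu$. The binary laws in Section 8 satisfy Assumption 2 with arbitrarily small $\kappa$. ∎

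### 4.2 Theorem Statements

**Theorem 1.** *Let $N=2$, and suppose Assumptions 1–3 hold. There exist finite action sets, cost functions with memory $H=2$, and $\epsilon>0$ such that*
$$
\mathrm{Reg}^1(\boldsymbol\pi)+\mathrm{Reg}^2(\boldsymbol\pi)\ \ge\ 4\epsilon\qquad\text{for every joint policy }\boldsymbol\pi .
$$
*In particular, the game has no $\epsilon$-equilibrium. If both policies have window $m$, the bound is achieved by deviations with window $m+1$.*

In words, whatever the players do, one of them can save a fixed amount per stage by deviating, and this amount does not shrink as their memory grows. The game and $\epsilon$ depend on $\mu$ and $\nu$. Regret is continuous in the costs and in the offset law (in total variation), uniformly over policies, so non-existence survives small changes to either.

**Corollary 1.** *Suppose $\mu$ satisfies Assumption 2. There are a game with signal law $\mu$ and an $\epsilon>0$ such that no time-invariant joint policy is an $\epsilon$-equilibrium. This holds for every offset law, including synchronized clocks. It remains true if only deterministic, time-invariant, finite-window deviations are allowed.*

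Corollary 1 applies to every realization of the output of a training procedure, whatever information that procedure uses.

For the next result, say that a policy *starts at zero* if it ignores the signals with negative clock time. For such a policy of player 1, let $\pi^1_n(\cdot\mid y_{0:n})$ be the law of her action at time $n$. The influence of her first signal is
$$
I_n:=E\big[d_{TV}\big(\pi^1_n(\cdot\mid y^1_0,y^1_{1:n}),\ \pi^1_n(\cdot\mid y',y^1_{1:n})\big)\big],
$$
where $y'$ is an independent copy of $y^1_0$.

**Corollary 2.** *Take the game and the $\epsilon$ of Theorem 1, with $\Theta=\{0,1\}$. Restrict all policies, including deviations, to start at zero. There is a constant $\iota>0$ such that every $\epsilon$-equilibrium satisfies $\liminf_T\frac1T\sum_{n=1}^{T}I_n\ge\iota$.*

Our last result shows that these failures disappear when the players have, or can create, a common schedule, and also when their signals are independent.

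**Theorem 2.** *Let $\mathcal G$ have any number of players and costs in $[0,1]$. Suppose Assumption 1 holds, and let $\epsilon>0$.*

*(a) If the clocks are synchronized, then for every $L>H$ there is an $(H/L)$-equilibrium in policies with period $L$ and window $L$.*

*(b) If the signals have a common part, then there is an $\epsilon$-equilibrium in time-invariant finite-window policies, whatever the law of the offsets.*

*(c) If the players' signals are mutually independent, then there is an $\epsilon$-equilibrium in time-invariant policies, whatever the law of the offsets.*

For two players, time-invariant approximate equilibria therefore exist in all games when $\sigma_1\in\{0,1\}$. For almost every signal law with $0<\sigma_1<1$, they fail to exist in some game.

## 5. Proof Overview

### 5.1 High-Level Overview

In the game that we construct, an action is a finite list of forecasts. Each forecast concerns a function of the other player's action and signal, and its error is penalized quadratically. An approximate equilibrium then gives an approximate fixed point of a finite circuit of conditional expectations. The proof has three steps.

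First, we determine what such circuits can compute. A player's forecast has a linear part $\sum_jx_ju^i(y^i_{t-j})$, whose coefficient $x_j$ is the weight placed on the signal received $j$ stages ago. Repeated forecasting isolates this linear part (Lemma 2). The skewness of $u^i$ allows coefficient sequences to be multiplied entry by entry, which yields general nonlinear operations (Lemma 3).

Second, we use the clock error to shift the coefficients (Lemma 4). A forecast of the other player's *previous* action increases every lag by one, but it normally also moves the clock time back by one. If the clocks differ by one stage, the change of clock time cancels. The circuit can then shift the lags at a fixed clock time. This is the step that fails under exact synchronization.

Third, we combine these operations into a map with no approximate fixed point (Lemma 5). Informally, the map moves any concentrated weight to an older signal, and sends any diffuse weight back to the current signal. An additional rule rules out a balance between these two effects. A fixed point would have to place its weight on the oldest signal, and in steady state there is no oldest signal.

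## 6. Proof of Theorem 1

### 6.1 Additional Notation and Constructions

**Fields.** Let $z=(z_0,z_1,\dots)$ be an i.i.d. sequence of signals of player $i$, where $z_j$ represents the signal received $j$ stages ago. Let $\mathcal H^i$ be the space of square-integrable functions of $z$. A *field* for player $i$ is a sequence $f=(f_n)_{n\in\mathbb Z}$ in $\mathcal H^i$, indexed by clock time, with
$$
\|f\|:=\sup_n\|f_n\|_2<\infty .
$$
The fields for player $i$ form a Banach space $\mathcal F^i$. At stage $t$, the field $f$ takes the value $f_{t-\theta^i}(y^i_t,y^i_{t-1},\dots)$.

**Forecasts.** For $d\in\{-1,0,1\}$, define $T^i_d:\mathcal H^{-i}\to\mathcal H^i$ by
$$
(T^i_dg)(z)=E\big[g(y^{-i}_d,y^{-i}_{d-1},\dots)\ \big|\ y^i_{-j}=z_j\text{ for all }j\ge0\big].
$$
Put $\eta^i=\theta^i-\theta^{-i}$, so that $\eta^2=\theta$ and $\eta^1=-\theta$. Define $P^i_d:\mathcal F^{-i}\to\mathcal F^i$ by
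$$
(P^i_df)_n=\sum_e\Pr(\eta^i=e)\,T^i_df_{n+d+e}.\tag{6.1}
$$
This is player $i$'s conditional expectation, at clock time $n$, of the value that $f$ takes $d$ stages later. Each $P^i_d$ has norm at most one.

**Terms.** Let $M=\max|u^1|$. For $f\in\mathcal F^1$, let $[f]$ be obtained by clipping the values of $f$ to $[-M,M]$. A *term for player $i$* is a map $\mathcal F^1\to\mathcal F^i$ built by finitely many applications of the following rules.

1. The map $f\mapsto[f]$ is a term for player 1.
2. The map whose value is the field $u^i(z_0)$, for all $f$ and $n$, is a term for player $i$.
3. If $A_1,\dots,A_k$ are terms for player $i$ and $\varphi$ is bounded and Lipschitz, then $\varphi(A_1,\dots,A_k)$, formed pointwise, is a term for player $i$.
4. If $A$ is a term for player $-i$, then $P^i_dA$ is a term for player $i$.

Every term is pointwise bounded, uniformly in $f$. A map $A:\mathcal F^1\to\mathcal F^i$ is *$i$-computable* if there are terms $A_l$ for player $i$ with $\sup_f\|A_l(f)-A(f)\|\to0$. In that case $\sup_f\|A(f)\|<\infty$.

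**Arrays and scalars.** An *array* is a family $x=(x_{n,j})_{n\in\mathbb Z,\,j\ge0}$ whose rows $x_n$ are bounded in $\ell^2$. We set $x_{n,j}=0$ for $j<0$. The array defines a field
$$
(U^ix)_n=\sum_{j\ge0}x_{n,j}\,u^i(z_j),
$$
in which the functions $u^i(z_j)$ are orthonormal. An array depending on $f$ is *$i$-computable* if $U^ix$ is. It is *sparse* if the number of non-zero entries in a row is bounded uniformly in $n$ and $f$. A *scalar* is a field that does not depend on $z$.

We define shifts by $(S_+x)_{n,j}=x_{n,j-1}$ and $(S_-x)_{n,j}=x_{n,j+1}$ for $j\ge0$. We write $e_0=(1,0,0,\dots)$. By rule 2, the array with all rows equal to $e_0$ is computable.

Finally, let $\Pi_0$ and $\Pi_1$ act on fields by projecting each $f_n$ orthogonally onto the constants and onto the closed span of $\{u^i(z_j):j\ge0\}$, respectively.

### 6.2 Supporting Results on Forecasts

**Lemma 2.** *Let $Q=P^i_0P^{-i}_0$. In operator norm on $\mathcal F^i$, $\Pi_0$ is a limit of operators $q(Q)$, and $\Pi_1$ is a limit of operators $Qq(Q)$, where $q$ ranges over real polynomials.*

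*Proof.* Put $K=T^i_0T^{-i}_0$. The corresponding operator for a single signal has an orthonormal eigenbasis $1,u^i,\dots$ with eigenvalues $1,\sigma_1^2,\sigma_2^2,\dots$. Finite products of these functions, evaluated at distinct coordinates, form an orthonormal eigenbasis for $K$. The eigenvalue $1$ belongs to the constants, and the eigenvalue $\sigma_1^2$ belongs to the functions $u^i(z_j)$. All other eigenvalues are at most $\max\{\sigma_2^2,\sigma_1^4\}=\sigma_1^2\kappa^2$.

By (6.1), $Q$ is $K$ composed with a convolution in $n$ whose symbol is $m(\omega)=|\hat\nu(\omega)|^2$. For $\chi\in C^2[0,1]$, define
$$
(\chi(Q)f)_n=\sum_{e\in\mathbb Z}K_e(\chi)f_{n+e},\qquad K_e(\chi)=\frac1{2\pi}\int_0^{2\pi}\chi\big(m(\omega)K\big)\exp(-\mathrm ie\omega)\,d\omega .
$$
For polynomials, this agrees with the usual meaning of $\chi(Q)$. Each $K_e(\chi)$ is diagonal in the eigenbasis of $K$. Integrating by parts twice in each diagonal entry gives $\|K_e(\chi)\|\le C\|\chi\|_{C^2}/(1+e^2)$, where $C$ depends only on $\nu$. Hence $\|\chi(Q)\|\le C'\|\chi\|_{C^2}$.

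Let $\beta=\min m$. By Assumption 3, $\beta>\kappa^2\ge\sigma_1^2$. The intervals
$$
E_0=[\beta,1],\qquad E_1=[\beta\sigma_1^2,\sigma_1^2],\qquad E_2=[0,\sigma_1^2\kappa^2]
$$
are therefore disjoint. For an eigenvalue $\lambda$ of $K$, the number $m(\omega)\lambda$ lies in $E_0$ if $\lambda=1$, in $E_1$ if $\lambda=\sigma_1^2$, and in $E_2$ otherwise.

For $l=0,1$, choose a smooth $\chi_l$ that equals one on $E_l$ and zero on the other two intervals. Then $\chi_l(Q)=\Pi_l$. Polynomials are dense in $C^2[0,1]$. Approximating $\chi_0(x)$ and the smooth function $\chi_1(x)/x$ proves the lemma. ∎

In the next lemma, all objects belong to the same player unless stated otherwise.

**Lemma 3.** *(a) Linear combinations and bounded Lipschitz functions of computable maps are computable. If $A$ is $(-i)$-computable, then $P^i_dA$ is $i$-computable. If $A$ is computable, so are $\Pi_0A$ and $\Pi_1A$.*

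*(b) A continuous function of computable scalars is computable, and so is the product of a computable scalar and a computable array. If $x,x'$ are computable arrays, then their entrywise product $xx'$ and the scalar $\big(\sum_jx_{n,j}x'_{n,j}\big)_n$ are computable.*

*(c) If $x$ is a computable array and $\tau>0$, then the array $(x-\tau)_+$ is computable and sparse.*

*(d) Let $x^1,\dots,x^k$ be sparse computable arrays, let $v$ be a computable scalar, and let $\varphi$ be continuous with $\varphi(0,\dots,0;\cdot)=0$. Then the array with entries $\varphi(x^1_{n,j},\dots,x^k_{n,j};v_n)$ is computable and sparse.*

*Proof.* (a) Terms are pointwise bounded, so linear combinations of terms are terms. The first two claims follow by taking limits. The last follows from Lemma 2, since uniform limits of computable maps are computable.

(b) Computable scalars take values in a compact set, on which a continuous function is a uniform limit of bounded Lipschitz functions. This proves the first claim.

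Next, let $A$ and $A'$ each be a computable scalar or the field of a computable array. By Hoeffding's inequality, their $L^8$ norms are bounded uniformly in $n$ and $f$. Let $A^R$ denote clipping to $[-R,R]$. The product $A^RA'^R$ is computable by (a), and Hölder's inequality gives
$$
\|A_nA'_n-A^R_nA'^R_n\|_2\le\|A_n\|_8\,\|A'_n\|_8\,\Pr\big(\max\{|A_n|,|A'_n|\}>R\big)^{1/4}.
$$
The right side tends to zero uniformly as $R\to\infty$, so $AA'$ is computable.

For $j\ne l$, the product $u^i(z_j)u^i(z_l)$ is orthogonal to the constants and to every $u^i(z_k)$. Therefore
$$
\Pi_0(U^ix\cdot U^ix')_n=\sum_jx_{n,j}x'_{n,j},\qquad \Pi_1(U^ix\cdot U^ix')=E[u^i(z_0)^3]\;U^i(xx').
$$
These identities hold for infinite sums because the partial sums converge in $L^4$. The third moment is non-zero by Assumption 2, and the remaining claims follow.

(c) Sparsity holds because the rows are bounded in $\ell^2$. The function $(t-\tau)_+/t^2$, with value zero at $t=0$, is continuous. Approximate it within $\zeta$ by a polynomial $q$ on an interval containing all entries of $x$. The array $x^2q(x)$ is computable by (a) and (b). Its $n$th row differs from that of $(x-\tau)_+$ by at most $\zeta\|x_n\|_2^2$ in $\ell^2$. Let $\zeta\to0$.

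(d) Approximate $\varphi$ within $\zeta$ by a polynomial $q$ on a cube that contains the origin and all the arguments. The array $q(x^1,\dots,x^k;v)-q(0;v)$ is computable by (a) and (b). It differs from the desired array by at most $2\zeta$ in a bounded number of entries of each row, and agrees with it elsewhere. Let $\zeta\to0$. ∎

**Lemma 4.** *If $x$ is a sparse 1-computable array, then so are $S_+x$ and $S_-x$.*

*Proof.* We first prove the following claim. If $x$ is sparse and $(-i)$-computable, $d\in\{-1,0,1\}$, and $e$ is a possible value of $\eta^i$, then the sparse array
$$
(x_{n+d+e,\ j+d})_{n\in\mathbb Z,\,j\ge0}\tag{6.2}
$$
is $i$-computable.

By (2.1), $T^i_d$ maps $u^{-i}(z_j)$ to $\sigma_1u^i(z_{j-d})$ if $j\ge d$, and to zero otherwise. Apply $\sigma_1^{-1}P^i_d$ to the fields of the entrywise powers of $x$. This shows that the sparse arrays
$$
m^{(l)}_{n,j}=\sum_e\Pr(\eta^i=e)\,(x_{n+d+e,\ j+d})^l,\qquad l=1,\dots,2|\Theta|-1,
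$$
are $i$-computable.

Consider the map that sends a vector $(v_e)_e$ to these $2|\Theta|-1$ moments of the measure $\sum_e\Pr(\eta^i=e)\delta_{v_e}$. We show that it is injective. The difference of two such measures has at most $2|\Theta|$ atoms. If its moments of orders $0,\dots,2|\Theta|-1$ vanish, then it is zero, by the Vandermonde determinant. So the moments determine the measure. By Assumption 3, the mass of each atom $v$ determines the set $\{e:v_e=v\}$, and hence the measure determines the vector.

On a compact cube containing the origin and all the relevant vectors, the moment map therefore has a continuous inverse. This inverse sends $0$ to $0$. Extend its coordinates continuously by Tietze's theorem and apply Lemma 3(d). This proves the claim.

Now take $(d,e)=(0,0)$ in (6.2). This shows that a sparse array computable by one player is computable by the other. For $i=2$, taking $(d,e)=(-1,1)$ gives $S_+x$. For $i=1$, taking $(d,e)=(1,-1)$ gives $S_-x$. Both choices are available because $1\in\Theta$. ∎

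### 6.3 A Supporting Result on Approximate Fixed Points

Put $\tau=1/40$. For a sequence $x=(x_j)_{j\ge0}\in\ell^2$, define
$$
s_j=(x_j-\tau)_+,\qquad b_j=\Big(s_j-\sum_{l:\,|l-j|\ge2}s_l\Big)_+,\qquad r=\sum_jb_j .
$$
If $b_j$ and $b_l$ were both positive with $|j-l|\ge2$, we would have both $s_j>s_l$ and $s_l>s_j$. Hence $b$ is supported on at most two consecutive indices.

Let $\alpha_0,\dots,\alpha_3$ be the continuous functions on $[0,\infty)$ with $\alpha_k(l/10)=\mathbf 1\{k=l\}$ for $l=0,\dots,3$ that are linear between these points and constant on $[3/10,\infty)$. They are non-negative and sum to one. Define
$$
\Psi(x)=\alpha_0(r)\,e_0+\frac{\alpha_1(r)}r\,(S_-b+b_0e_0)+\frac{\alpha_2(r)}r\,b+\frac{\alpha_3(r)}r\,S_+b .\tag{6.3}
$$
The three quotients extend continuously to $r=0$. For every $x$, the sequence $\Psi(x)$ is a probability vector.

**Lemma 5.** *For every $x\in\ell^2$, we have $\|x-\Psi(x)\|_\infty\ge1/40$.*

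*Proof.* Write $w=\Psi(x)$ and suppose that $\|x-w\|_\infty<\tau$. Then
$$
w_j-2\tau\le s_j\le w_j\qquad\text{for all }j.\tag{6.4}
$$
In particular, $b_j>0$ implies $w_j>0$. We obtain a contradiction in each of three cases.

*Case 1: $r\ge3/10$.* Here $w=S_+b/r$. Thus $w$ vanishes at the smallest index where $b$ is positive, which is impossible.

*Case 2: $r\le1/10$.* Here only the first two terms of (6.3) appear. If the largest index at which $b$ is positive were some $j\ge1$, we would have $w_j=0$, which is impossible. So $b$ is supported in $\{0\}$, and $w=e_0$. By (6.4), $s$ is supported in $\{0\}$, and $r=s_0\ge1-2\tau>1/10$.

*Case 3: $1/10<r<3/10$.* Let $b/r$ have weights $q$ and $1-q$ on indices $j$ and $j+1$. Then $w$ is a convex combination of $b/r$ and its shift by one step. The only exception is the left shift with $j=0$, in which case $w$ is supported in $\{0,1\}$.

In every case, $w$ is supported on three consecutive indices $l,l+1,l+2$, and for some $\lambda\in[0,1]$,
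$$
w_lw_{l+2}\le\lambda(1-\lambda)\,q(1-q)\le1/16 .
$$
Hence $\min\{w_l,w_{l+2}\}\le1/4$. The sequence $s$ is supported on the same three indices, so the definition of $b$ gives $r=s_{l+1}+|s_l-s_{l+2}|$. By (6.4),
$$
r\ \ge\ w_{l+1}+|w_l-w_{l+2}|-4\tau\ =\ 1-2\min\{w_l,w_{l+2}\}-4\tau\ \ge\ 2/5 .
$$
This contradicts $r<3/10$. ∎

**Lemma 6.** *There is a term $A$ for player 2 such that*
$$
\big\|f_n-(P^1_0A(f))_n\big\|_2\ge1/80\qquad\text{for all }f\in\mathcal F^1\text{ and }n\in\mathbb Z .
$$

*Proof.* Define the 1-computable array $x=x(f)$ by $\Pi_1[f]=U^1x$. We apply $\Psi$ to each row and check that the result is 1-computable.

The array $s$ is sparse and computable by Lemma 3(c). Its row sum $v=\sum_j\sqrt{s_j}\sqrt{s_j}$ is computable by Lemma 3(d) and (b). We have
$$
b=(2s+S_+s+S_-s-|v|)_+ ,
$$
so $b$ is sparse and computable by Lemmas 4 and 3(d). The same steps show that $r$ and $S_\pm b$ are computable, and $b_0e_0$ is the entrywise product of $b$ and $e_0$. By Lemma 3(a) and (b), the map $\Phi(f):=U^1\Psi(x(f))$ is 1-computable.

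The rows of $\Psi(x)$ are probability vectors, so $|\Phi(f)_n|\le M$ pointwise. Clipping $f_n$ therefore cannot increase its distance to $\Phi(f)_n$. Taking inner products with the functions $u^1(z_j)$ and using Lemma 5, we get
$$
\|f_n-\Phi(f)_n\|_2\ \ge\ \|[f]_n-\Phi(f)_n\|_2\ \ge\ \|x_n-\Psi(x_n)\|_\infty\ \ge\ 1/40 .
$$

Since $\Pi_1\Phi=\Phi$, Lemma 2 provides a polynomial $q$ such that $P^1_0P^2_0\,q(Q)\Phi$ is uniformly within $1/160$ of $\Phi$. The map $P^2_0\,q(Q)\Phi$ is 2-computable, so it is uniformly within $1/160$ of a term $A$ for player 2. Then $P^1_0A$ is uniformly within $1/80$ of $\Phi$, and the lemma follows. ∎

### 6.4 Proof of Theorem 1

**The game.** Let $A$ be the term from Lemma 6. List the uses of rule 4 in its construction as
$$
N_k(f)=P^{i_k}_{d_k}A_k(f),\qquad k=1,\dots,\ell,
$$
with inner uses listed first. Add the index $k=0$, with $i_0=1$, $d_0=0$, $A_0=A$, and $N_0(f)=f$. Put $\mathcal K^i=\{k:i_k=i\}$.

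Unwinding rules 1–3, we can write
$$
A_k(f)=g_k\big((N_l(f))_{l\in\mathcal K^{-i_k}},\ z_0\big),\qquad k=0,\dots,\ell .
$$
For some constants $B$ and $\Lambda$, each $g_k$ takes values in $[-B,B]$ and is $\Lambda$-Lipschitz in its first argument for the Euclidean norm. For $k\ge1$, the function $g_k$ involves only indices $l<k$.

Let $\Gamma\subset[-B,B]$ be a finite set such that every point of $[-B,B]$ is within $h$ of $\Gamma$. We choose $h$ below. Set $\mathbb A^i=\Gamma^{\mathcal K^i}$ and
$$
c^i_{t+1}=\sum_{k\in\mathcal K^i}\Big(a^i_t(k)-g_k\big(a^{-i}_{t+d_k},\,y^{-i}_{t+d_k}\big)\Big)^2 .\tag{6.5}
$$
Since $|d_k|\le1$, these costs have memory $H=2$.

**Best responses.** Fix a joint policy. For $k\in\mathcal K^i$, define three fields:

- $\bar a_k\in\mathcal F^i$ is the conditional mean of $\hat a^i_n(k)$ given player $i$'s signals.
- $G_k\in\mathcal F^{-i}$ is the conditional mean of $g_k(\hat a^{-i}_n,\hat y^{-i}_n)$ given player $-i$'s signals.
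- $F_k=P^i_{d_k}G_k\in\mathcal F^i$ is player $i$'s forecast of the $k$th target in (6.5).

Given her signals up to clock time $n$, player $i$'s action at that time is independent of the targets. The expected cost of this action is therefore
$$
\varepsilon^i_n:=\sum_{k\in\mathcal K^i}E\big[(\hat a^i_n(k)-F_{k,n})^2\big]
$$
plus a quantity that does not depend on her policy.

Let $\tilde\pi^i$ be the policy that selects, in each coordinate $k$, a point of $\Gamma$ nearest to $F_{k,n}$. If the other player has window $m$, then $\tilde\pi^i$ has window $m+1$. Let $\Delta^i_n$ be the expected saving on the action at clock time $n$ from switching to $\tilde\pi^i$. With $\varepsilon_n=\varepsilon^1_n+\varepsilon^2_n$, we have
$$
\Delta^i_n\ge0,\qquad \Delta^1_n+\Delta^2_n\ge\varepsilon_n-(\ell+1)h^2 .\tag{6.6}
$$

**The errors cannot all be small.** Put $D=1+\max_{e\in\Theta}|e|$ and
$$
\mathcal E_n(j)=\max_{|m-n|\le jD}\sqrt{\varepsilon_m}.
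$$
The quantity $\varepsilon_n$ is the sum, over all $k$, of $\|\bar a_{k,n}-F_{k,n}\|_2^2$ and the expected conditional variance of the $k$th action coordinate. Write $g_k(\bar a)$ for the field obtained by evaluating $g_k$ at the conditional means. Then
$$
\|\bar a_{k,n}-F_{k,n}\|_2\le\sqrt{\varepsilon_n},\qquad \|G_{k,n}-g_k(\bar a)_n\|_2\le\Lambda\sqrt{\varepsilon_n}.
$$
By (6.1), a forecast at time $n$ is an average of contractions applied at times within $D$ of $n$. Hence
$$
\big\|\bar a_{k,n}-\big(P^{i_k}_{d_k}g_k(\bar a)\big)_n\big\|_2\le(1+\Lambda)\,\mathcal E_n(1),\qquad k=0,\dots,\ell .\tag{6.7}
$$

Take $f=\bar a_0$. We claim that
$$
\|\bar a_{k,n}-N_k(f)_n\|_2\le C_k\,\mathcal E_n(k)\qquad\text{for all }n\text{ and }k=0,\dots,\ell,
$$
where $C_0=0$ and $C_k=1+\Lambda+\Lambda\sum_{l<k}C_l$. This is trivial for $k=0$. For $k\ge1$, it follows by induction from (6.7) and the Lipschitz property of $g_k$, which involves only smaller indices.

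Applying (6.7) once more, with $k=0$, gives
$$
\big\|f_n-(P^1_0A(f))_n\big\|_2\le C\,\mathcal E_n(\ell+1),\qquad C:=1+\Lambda+\Lambda\sum_{l\le\ell}C_l .
$$
By Lemma 6, the left side is at least $1/80$. Set $W=(\ell+1)D$ and $\delta=\frac12(80C)^{-2}$. Then
$$
\max_{|m-n|\le W}\varepsilon_m\ge2\delta\qquad\text{for every }n .
$$

The constants $W$ and $\delta$ depend on neither the policies nor $\Gamma$. Choose $h$ so that $(\ell+1)h^2\le\delta$. By (6.6),
$$
\sum_{|m-n|\le W}\big(\Delta^1_m+\Delta^2_m\big)\ge\delta\qquad\text{for every }n .\tag{6.8}
$$

**The regret bound.** Since the offsets and costs are bounded,
$$
J^i_T(\boldsymbol\pi)-J^i_T(\tilde\pi^i,\boldsymbol\pi^{-i})=\frac1T\sum_{n=0}^{T-1}\Delta^i_n+O(1/T).
$$
Define $\epsilon$ by $4\epsilon=\delta/(2W+1)$. By (6.8),
$$
\liminf_{T\to\infty}\ \frac1T\sum_{n=0}^{T-1}\big(\Delta^1_n+\Delta^2_n\big)\ge4\epsilon .\tag{6.9}
$$
Hence $\mathrm{Reg}^1(\boldsymbol\pi)+\mathrm{Reg}^2(\boldsymbol\pi)\ge4\epsilon$. ∎

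**Remark:** The same game works for discounted costs. Suppose that both discount factors lie in $[\gamma,1)$, with $\gamma>0$. If player $i$ switches to $\tilde\pi^i$ from clock time $n$ onward, her cost discounted to that time falls by at least $\sum_{k\ge0}\gamma^{k+1}\Delta^i_{n+k}$. By (6.8), for every $n$, one of the players saves at least $\gamma^{2W+1}\delta/2$.

### 6.5 Proofs of the Corollaries

We use the following observation. Let $F,F'\in[-B,B]$, and let $a,a'$ be points of $\Gamma$ nearest to $F$ and $F'$, respectively. For every $v\in\Gamma$, we have $|(v-F)^2-(v-F')^2|\le4B|F-F'|$. It follows that
$$
(a'-F)^2\le(a-F)^2+8B|F-F'| .\tag{6.10}
$$
Thus rounding an approximate forecast is nearly as good as rounding the exact one.

*Proof of Corollary 1.* Take the game of Theorem 1 for a one-stage offset with probability $p\in(0,(1-\kappa)/2)$. If $\boldsymbol\pi$ is time-invariant, then the fields $G_k$ do not depend on $n$. By (6.1), the forecasts $F_k$ and the savings $\Delta^i_n$ depend on neither $n$ nor the offset law. By (6.9), $\Delta^1_0+\Delta^2_0\ge4\epsilon$, and this therefore holds under every offset law.

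Now replace each forecast by its conditional expectation given $z_{0:m}$, and round the result. This defines deterministic, time-invariant policies with window $m$. By martingale convergence and (6.10), their savings tend to $\Delta^1_0$ and $\Delta^2_0$ as $m\to\infty$. For large $m$, one of them exceeds $\epsilon$. ∎

*Proof of Corollary 2.* Let both policies start at zero. Changing a deviation at finitely many clock times does not affect long-run costs, so we consider only $n\ge2$.

Player 2's actions use only signals from stages $t\ge\theta\ge0$. Hence player 1's forecasts use only her signals from stages $t\ge0$, and $\tilde\pi^1$ is an admissible deviation.

For $k\in\mathcal K^2$ and $m\ge1$, let $G'_{k,m}$ be obtained by averaging $G_{k,m}$ over player 1's first signal $y^1_0$. Then $\|G_{k,m}-G'_{k,m}\|_1\le2BI_m$. Put $F'_k=P^2_{d_k}G'_k$. Each $G'_{k,m}$ involves only stages $t\ge1$, and at these stages player 2's clock reading is non-negative. Rounding $F'_k$ is therefore an admissible deviation for player 2. By (6.1),
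$$
\|F_{k,n}-F'_{k,n}\|_1\le2B\,(I_{n+d_k}+I_{n+d_k+1}).
$$

By (6.9) and (6.10), the average savings from the two admissible deviations sum to at least
$$
4\epsilon-32B^2(\ell+1)\,\frac1T\sum_{n=1}^TI_n-o(1).
$$
In an $\epsilon$-equilibrium, this sum is at most $2\epsilon+o(1)$. The corollary follows with $\iota=\epsilon/(16B^2(\ell+1))$. ∎

**Remark:** Equilibria do exist in the setting of Corollary 2. Fix the actions at negative clock times. There are countably many decisions, one for each player and finite signal history. By (6.5), the cost of each decision depends on finitely many decisions of the other player. The Kakutani–Fan–Glicksberg theorem, applied to the product of the corresponding simplices, gives mixed actions that are all optimal.

## 7. Proof of Theorem 2

Let $\Sigma^i$ be the finite set of causal maps from $L$ consecutive signals of player $i$ to $L$ consecutive actions. By Kuhn's theorem, every causal kernel between these sets is a mixture of elements of $\Sigma^i$.

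**Parts (a) and (b).** We designate certain stages as *markers*, which all players can recognize when they occur. In part (a), the markers are the multiples of $L$.

In part (b), let $\zeta_t\in\{0,1\}$ be the common part of the signals at stage $t$, and fix $k\ge1$. Stage $t$ is a marker if $\zeta_{t-k:t}=(1,0,\dots,0)$. This has probability $q_k>0$, and $q_k\to0$ as $k\to\infty$. Two occurrences of the pattern cannot overlap. Hence, given that $t$ is a marker, the distance to the next marker is determined by the signals after $t$.

The *block* following a marker $t$ consists of the stages $t+1,\dots,t+L'$, where $L'$ is the smaller of $L$ and the distance to the next marker. A stage is *counted* if it lies in a block and is not among the first $H$ stages of that block. The costs at counted stages depend only on the signals and actions within their block.

The expected total cost at the counted stages of a block defines a finite game with strategy sets $\Sigma^i$. Choose a mixed Nash equilibrium of this game, with costs $v^i$. Let each player use a fresh draw from her equilibrium strategy in each block, and a fixed action outside the blocks. In part (a), this policy has period $L$ and window $L$. In part (b), it is time-invariant and has window $L+k$.

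Suppose that player $i$ deviates to an arbitrary policy. Condition on the offsets and on all signals up to a marker $t$. The subsequent signals are still i.i.d. with law $\mu$. Her next $L$ actions follow a causal kernel, independently of the other players' draws. Her expected counted cost in the block is therefore at least $v^i$, whereas it equals $v^i$ if she does not deviate.

Sum over the markers in $\{0,\dots,T-1\}$. The blocks at the two ends contribute an error of at most $2L$. Since costs lie in $[0,1]$, her regret is at most the long-run expected fraction of stages that are not counted. In part (a), this fraction is $H/L$. In part (b), it is at most
$$
Hq_k+\Pr(\text{no marker occurs in }L\text{ consecutive stages}).
$$
Choosing first $k$ and then $L$ large makes this at most $\epsilon$.

**Part (c).** Associate with each element of $\Sigma^i$ the policy that draws a private uniform phase modulo $L$ and then applies that element to successive blocks of length $L$. These policies and their mixtures are time-invariant. Their expected stage costs define a finite game. Let $\boldsymbol\pi$ be a mixed equilibrium of this game.

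Under $\boldsymbol\pi^{-i}$, the signals and actions of the other players form a stationary process. It is independent of the offsets and of player $i$'s signals and actions. Player $i$'s expected stage cost is therefore $E[\psi(y^i_{t-H:t},a^i_{t-H:t})]$, for a function $\psi$ with values in $[0,1]$ that does not depend on her policy.

Let $v$ be the minimum, over $\Sigma^i$, of the expected sum of $\psi$ over the last $L-H$ stages of a block. By the conditioning argument above, every policy has long-run cost at least $v/L$. The minimizer has cost at most $(v+H)/L$, and hence so does $\pi^i$. Thus $\mathrm{Reg}^i(\boldsymbol\pi)\le H/L$, which is at most $\epsilon$ for large $L$. ∎

## 8. An Example

For $\sigma\in(0,1)$, consider binary signals with the following joint law.

| | $y^2=0$ | $y^2=1$ |
|---|---|---|
| $y^1=0$ | $(9+3\sigma)/16$ | $3(1-\sigma)/16$ |
| $y^1=1$ | $3(1-\sigma)/16$ | $(1+3\sigma)/16$ |

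Each signal equals one with probability $1/4$, and the correlation between the signals is $\sigma$. We have $\sigma_1=\kappa=\sigma$ and $\sigma_2=0$. The singular functions are given by $u^i(1)=\sqrt3$ and $u^i(0)=-1/\sqrt3$, with third moment $2/\sqrt3$. Thus Assumption 2 holds, and Theorem 1 applies whenever player 2's clock is one stage late with probability $0<p<(1-\sigma)/2$.

For instance, take $\sigma=1/3$ and $p=1/4$. The three intervals in Lemma 2 are $[1/4,1]$, $[1/36,1/9]$, and $[0,1/81]$. The inversion in Lemma 4 is explicit. If $m_l=\frac34v_0^l+\frac14v_1^l$, then
$$
m_3-3m_1m_2+2m_1^3=\tfrac3{32}(v_1-v_0)^3,
$$
and this identity together with $m_1$ determines $v_0$ and $v_1$.

The signals disagree with probability $3(1-\sigma)/8$. Taking $\sigma$ close to one gives counterexamples in which both the observation noise and the probability of a clock error are arbitrarily small. If the noise is removed, Theorem 2(b) restores approximate equilibria. If the clock error is removed, Theorem 2(a) does so.

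## 9. Conclusions

We have shown that synchronization plays a different role under private observations than under full observation. With a commonly observed random signal, players can create their own schedule, and approximate equilibrium requires no clock. With noisy private signals, a possible clock error of one stage can eliminate all approximate equilibria in steady state, and time-invariant policies may contain none. A general theory of unsynchronized learning under partial observation must therefore restrict the class of games, weaken the solution concept, or give the agents a way to acquire a common schedule.

Our construction uses large action sets and yields a small $\epsilon$, and we have not tried to optimize either. It does not cover uniform binary signals or symmetric offset laws, which violate Assumptions 2 and 3. Nor does it cover policies that take cost realizations as inputs, since costs can reveal the offset. We leave these cases open.

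## Appendix A. Glossary of Notation

| Notation | Description | Reference |
|---|---|---|
| $\mu$, $H$ | Signal law and memory of the game | Section 2 |
| $\theta$, $\nu$, $\Theta$ | Clock offset, its law, and its support | Sections 2, 4.1.2 |
| $\sigma_l$, $u^i$, $\kappa$ | Singular values, leading singular functions, and spectral ratio | Sections 2.1, 4.1.1 |
| $\mathcal F^i$ | Functions of past signals, indexed by clock time | Section 6.1 |
| $P^i_d$ | Player $i$'s forecast $d$ stages ahead | (6.1) |
| $U^i$, $S_\pm$ | Field defined by an array, and shifts of the lags | Section 6.1 |
| $\Pi_0$, $\Pi_1$ | Projections onto constant and linear parts | Section 6.1 |
| $\Psi$ | Map with no approximate fixed point | (6.3) |
| $g_k$, $F_k$ | Target of the $k$th action coordinate, and its forecast | Section 6.4 |
| $\Delta^i_n$ | Saving from deviating at clock time $n$ | (6.6) |
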